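\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\mathop{\rm Str}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\SY}{{\bf S}\!\cdot\!{\bf Y}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}

\begin{center}
{\bf MAGNETIC MOMENT SUM RULES THAT SURVIVE\\
SPONTANEOUS SUPERSYMMETRY BREAKING}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}
\bigskip

Unbroken N=1 supersymmetry makes the four anomalous magnetic couplings of a
massive vector multiplet equal. One loop studies have suggested that no
relation among them is left when supersymmetry is broken. We show that, for
weak breaking, exactly one linear relation survives. It is model independent,
and its violation is of third order in the $D$-terms and of second order in the
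$F$-terms. A one loop example shows that these orders cannot be improved. We
obtain the corresponding rules for arbitrary superspin and for all multipoles.
The photon and goldstino multiplets are treated as external fields, and all
other interactions are included to all orders in a theory with a mass gap.

\section{Introduction}

Ferrara and Porrati \cite{FP} proved that unbroken N=1 supersymmetry fixes the
gyromagnetic ratios of a charged massive multiplet in terms of one number. A
multiplet of superspin $j$ contains two particles $A,B$ of spin $j$ and two
particles, labelled $\pm$, of spin $j\pm\frac12$. One has
\begin{equation}
g_+=2+2jh,\qquad g_A=g_B=2+(2j+1)h,\qquad g_-=2+(2j+2)h, \label{FPj}
\end{equation}
where $h$ measures the magnetic transition between $+$ and $-$. For $j=\frac12$
the particles are the charginos $\omega_1,\omega_2$, the W-boson and a charged
scalar $H$, and (\ref{FPj}) becomes
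\begin{equation}
a_{\omega_1}=a_{\omega_2}=\Delta K_{WW}=\Delta K_{WH}. \label{FPW}
\end{equation}
Here $a_{\omega_i}=(g_{\omega_i}-2)/2$ and $\Delta K_{WW}=g_W-2$. The
transition moment $\Delta K_{WH}$ multiplies the CP invariant vertex
$(e/m_W)\epsilon^{\mu\nu\rho\sigma}p_\rho k_\sigma\varepsilon_\mu
\varepsilon'_\nu$, in which $p,\varepsilon'$ refer to the $W$ and
$k,\varepsilon$ to the photon. These rules have been extended to N=2 \cite{GL}
and to all multipoles \cite{GLP}, and recovered from on-shell superamplitudes
\cite{HKT}. All of this work assumes exact supersymmetry.

For broken supersymmetry the results have been negative or tied to a model.
Culatti \cite{Cu} computed the four quantities in (\ref{FPW}) at one loop with a
universal soft scalar mass, and found no relation among them. Khalil \cite{Kh}
reached the same conclusion for a spectrum obtained from Fayet--Iliopoulos
breaking. He later proposed $2\Delta K_{WW}-a_{\omega_1}-a_{\omega_2}$ as an
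analogue of the mass supertrace, and fitted its one loop value in a string
inspired model \cite{Kh2}. We know of no model independent relation in the
broken case.

Here we derive such relations. Let $D$ and $F$ stand for the auxiliary
expectation values that break supersymmetry, in units of the supersymmetric mass
scales, and put
\begin{equation}
\eta=|D|+|F|,\qquad \zeta=|D|^2+|F|,\qquad
\eta\zeta\sim|D|^3+|D||F|+|F|^2 .
\end{equation}
Under the assumptions stated in Section 2 we obtain three results.

\medskip
1- For a vector multiplet, in terms of the physical masses and moments,
\begin{equation}
\boxed{\;m_W^2\,(a_{\omega_1}+a_{\omega_2})=
\frac{m_{\omega_1}^2+m_{\omega_2}^2}{2}\,\Delta K_{WW}
+m_{\omega_1}m_{\omega_2}\,\Delta K_{WH}+O(\eta\zeta).\;} \label{main}
\end{equation}
Violations of order $D^3$ and $|F|^2$ do occur. Every other linear relation
among the four moments fails in general at first order in $D$. This includes
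each equality in (\ref{FPW}) and the combination of Ref.~\cite{Kh2}.

\medskip
2- For every $j\geq\frac12$, with $\bar M^2=\frac12(M_A^2+M_B^2)$,
\begin{align}
(2j+1)\frac{g_A+g_B-4}{\bar M^2}={}&(2j+3)\frac{g_+-2}{M_+^2}
+(2j-1)\frac{g_--2}{M_-^2}\nonumber\\
&+\Big(\frac{M_AM_B}{\bar M^2}\Big)^{(j+1/2)^2}\frac{4h}{M_+^2}+O(\eta\zeta).
\label{mainj}
\end{align}
For $j\geq1$ a second rule holds to first order:
\begin{equation}
g_--g_+=2h+O(\eta^2). \label{second}
\end{equation}

3- A rule of the accuracy of (\ref{mainj}) holds for each multipole order
$1\leq l\leq2j$, and one of the accuracy of (\ref{second}) for each
$1\leq l\leq 2j-1$. They are Eqs.~(\ref{Ra}) and (\ref{Rb}) below.

\medskip
The derivation uses several known tools: background superfields \cite{GG},
supersymmetry parameters aligned with a photon of definite helicity \cite{GPN},
and the description of massive spin by undotted spinors alone \cite{AHH,OS}. A
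related suppression was found by Distler and Robbins \cite{DR} for current
two-point functions, whose supertrace has no term of order $D^2$. The new step
is to carry the broken Ward identities for the photon vertex onto the split mass
shells.

Section 2 derives these identities. Section 3 turns them into relations among
physical multipoles, and Section 4 specializes to the dipole. Section 5 tests
(\ref{main}) at one loop and proves that it is sharp and unique. Section 6
discusses the scope of the results.

\section{The Ward identities of the broken theory}

We treat as backgrounds a set of abelian vector multiplets
$(A^I,\lambda^I,D^I)$, one of which contains the photon, and a set of neutral
chiral multiplets $(\Omega,\chi,F)$. They may couple to the other fields in any
supersymmetric way, and $D^I$ and $F$ are constant. This describes spontaneous
breaking in the limit where the fluctuations of these multiplets decouple at
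fixed $D$ and $F$. The photon multiplet may itself have a $D$-term. We make two
assumptions.

\medskip
(i) At $D=F=0$ supersymmetry and the $U(1)$ symmetries are unbroken, and there
is a mass gap. The multiplet under study has superspin $j\geq\frac12$, mass $M$,
electric charge $e$ and $U(1)$ charges $q_I$. No other state with these charges
has a mass close to $M$.

\medskip
(ii) Green functions are covariant under Poincar\'e, supersymmetry and gauge
transformations of the backgrounds. Near the mass shell, and for small photon
momentum, the two-point functions and their first variation in the photon field
have no singularities except the one-particle poles, whose residues factorize.
Away from these poles they are analytic in the constant backgrounds.

\medskip
Assumption (ii) lists the usual properties of a massive theory, valid at each
order of perturbation theory. We set $\delta=\sum_Iq_ID^I$. The $D^I$ are
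normalized so that the scalar of a free chiral superfield with charges $q_I$ has
its squared mass shifted by $-\delta$. Note that $\eta^2=O(\zeta)$ and
$\zeta=O(\eta)$.

\paragraph{Interpolating fields.}
Choose a covariantly chiral operator
\[
\Phi=\phi+\theta^\alpha\psi_\alpha+\theta^1\theta^2\phi'
\]
with $2j$ symmetrized undotted indices which interpolates the multiplet. To
construct one, take a local operator that overlaps with the appropriate spin $j$
state, convert its dotted indices with covariant derivatives, keep the $(j,0)$
part, and apply $\bar\nabla^2$. Let $\tilde\Phi$ be such an operator for the
antiparticles.

The components of $\Phi$ span $V_j\otimes\Lambda$, where $V_j$ carries a spin
$j$ generator ${\bf Y}$ and $\Lambda$ is the Grassmann algebra of
$\theta^1,\theta^2$. On $\Lambda$ we define
\[
\pi_\alpha=\partial/\partial\theta^\alpha,\qquad
n_1=\theta^1\pi_1-\tfrac12,\qquad n_2=\theta^2\pi_2-\tfrac12,
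\]
\[
S_+=\theta^1\pi_2,\qquad S_-=\theta^2\pi_1,\qquad S_3=\tfrac12(n_1-n_2).
\]
The total spin is ${\bf J}={\bf Y}+{\bf S}$. The even sector, spanned by $1$ and
$\theta^1\theta^2$, describes $A$ and $B$. The odd sector, spanned by
$|\!\up\rangle=\theta^1$ and $|\!\dn\rangle=\theta^2$, describes the particles
$\pm$. We call their projectors $P_\pm$; on them $\SY$ equals $j/2$ and
$-(j+1)/2$ respectively.

Any operator that preserves the two sectors has the form
\begin{equation}
X=X_0+X_1n_1+X_2n_2+X_{12}n_1n_2+X_+S_++X_-S_-
+X_\theta\theta^1\theta^2+X_\pi\pi_1\pi_2 , \label{comp}
\end{equation}
with coefficients acting on $V_j$. Its supertrace over $\Lambda$, even minus
odd, is $\Str X=X_{12}$.

Let $G$ be the linear response of $\langle\Phi\rangle$ to a chiral source
coupled to $\tilde\Phi$ by a superpotential term. It is a matrix on
$V_j\otimes\Lambda$. Having no dotted indices, it depends on the momentum only
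through $s=p^2$, and it commutes with ${\bf J}$. Near the mass shell
\begin{equation}
G(s)=\sum_{n=A,B,\pm}\frac{z_n\tilde z_n}{s-M_n^2}+\mbox{regular}. \label{poles}
\end{equation}
The overlaps $z_n$ and $\tilde z_n$ assemble into square matrices $z$ and
$\tilde z$. At $\eta=0$ these intertwine irreducible representations of
supersymmetry of dimension $4(2j+1)$. They are therefore invertible for small
$\eta$.

\paragraph{Three supersymmetries.}
Add a photon wave $\varepsilon e^{-ikx}$ of definite helicity,
\[
k_{\alpha\dot\alpha}=k_\alpha\tilde k_{\dot\alpha},\qquad
\varepsilon_{\alpha\dot\alpha}\propto
\frac{r_\alpha\tilde k_{\dot\alpha}}{\langle rk\rangle},\qquad
f_{\alpha\beta}=0,\qquad
\bar f_{\dot\alpha\dot\beta}\propto\tilde k_{\dot\alpha}\tilde k_{\dot\beta}.
\]
Here $f,\bar f$ are the two halves of the field strength, $r$ is a reference
spinor, and momenta may be complex. Let $G_1$ be the first order variation of
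$G$. With $p'=p+k$, define
\[
\rho_\alpha=p_{\alpha\dot\alpha}\tilde k^{\dot\alpha}
=p'_{\alpha\dot\alpha}\tilde k^{\dot\alpha},\qquad
s'=p'^2=s+\langle k\rho\rangle .
\]
By invariance under the $SL(2,\mathbb C)$ of the dotted indices, $G_1$ depends
only on $s,\rho_\alpha,k_\alpha$ and $r_\alpha$. We take a frame with
$\rho_\alpha=(1,0)$ and regard $G_1$ as a function of $s$.

In Wess--Zumino gauge the supersymmetry transformations are \cite{WB}
\begin{gather*}
\delta_\xi\phi\sim\xi\psi,\qquad
\delta_\xi\psi_\alpha\sim\xi_\alpha\phi'
+\bar\xi^{\dot\alpha}\nabla_{\alpha\dot\alpha}\phi,\qquad
\delta_\xi\phi'\sim\bar\xi^{\dot\alpha}
(\nabla_{\alpha\dot\alpha}\psi^\alpha+\bar\lambda_{\dot\alpha}\phi),\\
\delta_\xi A_{\alpha\dot\alpha}\sim\xi_\alpha\bar\lambda_{\dot\alpha}
+\lambda_\alpha\bar\xi_{\dot\alpha},\qquad
\delta_\xi\lambda\sim(D+f)\xi,\qquad
\delta_\xi\bar\lambda\sim(D+\bar f)\bar\xi .
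\end{gather*}
Each term carries a constant factor which we shall not need. The variations of
$D$ and $F$ vanish for constant $\lambda$ and $\chi$.

Keep $\xi^\alpha$ arbitrary, but take
$\bar\xi_{\dot\alpha}=\bar\xi\,\tilde k_{\dot\alpha}$. This has two
consequences. First, the wave drops out of $\delta_\xi\lambda$ and
$\delta_\xi\bar\lambda$. A finite transformation therefore leaves the wave, $D$
and $F$ unchanged, and generates only the constants
\begin{equation}
\lambda\sim\xi D,\quad\bar\lambda\sim\bar\xi\tilde kD,\quad
\chi\sim\xi F,\quad\bar\chi\sim\bar\xi\tilde k\bar F,\quad
\Delta\Omega\sim\xi^1\xi^2F, \label{bg}
\end{equation}
together with constant potentials
$A^I_{\alpha\dot\alpha}\sim\xi_\alpha\bar\xi\,\tilde k_{\dot\alpha}D^I$.

Second, all the potentials and $\bar\lambda$ are proportional to
$\tilde k_{\dot\alpha}$, so they drop out of the transformation of $\Phi$. After
a rescaling of the parameters, $\Phi$ and its source both transform with the
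matrix $U=\exp(\xi^\alpha\pi_\alpha+\bar\xi\,\theta^\alpha\rho_\alpha)$.

The constant potentials are pure gauge. They shift $p$ and $p'$ by a multiple of
$\delta\,\xi_\alpha\bar\xi\tilde k_{\dot\alpha}$. This leaves $\rho$ fixed and
shifts $s$ by a universal multiple of $\delta\,\xi^1\bar\xi$. Conjugation by
$U$, combined with the removal of this shift, is the substitution
\begin{equation}
\sigma:\qquad\theta^\alpha\to\theta^\alpha+\xi^\alpha,\quad
\pi_1\to\pi_1+\bar\xi,\quad\pi_2\to\pi_2,\quad
s\to s+\delta\,\xi^1\bar\xi . \label{sigma}
\end{equation}
Covariance says that $\sigma G$ and $\sigma G_1$ equal $G$ and $G_1$ evaluated
in the additional backgrounds (\ref{bg}). By (ii), on an annulus in $s$
surrounding the poles, their coefficients have the sizes
\begin{equation}
\xi^\alpha,\ \bar\xi:\ O(\eta),\qquad
\xi^\alpha\bar\xi:\ O(\eta^2),\qquad
\xi^1\xi^2:\ O(\zeta),\qquad
\xi^1\xi^2\bar\xi:\ O(\eta\zeta). \label{sizes}
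\end{equation}
The universal factor in the last entry of (\ref{sigma}) is fixed by a free pair
of chiral superfields. For these $G^{-1}\propto s-m^2-\delta(n_1+n_2)$, and the
term of order $\delta\,\xi^1\bar\xi$ must cancel.

Let $\mathbb A$ be the class of bounded holomorphic functions $X(s)$ of the form
(\ref{comp}) for which $\sigma X$ obeys (\ref{sizes}), locally uniformly in $s$.
Since $\sigma$ is a homomorphism, $\mathbb A$ is closed under sums, products and
bounded inverses. It is also closed under translations of $s$ and integration
over parameters. If $X$ is holomorphic in a disc and belongs to $\mathbb A$ near
its boundary, the maximum principle puts it in $\mathbb A$ throughout.

Now apply (\ref{sigma}) to (\ref{comp}). The terms linear in the parameters give
the first estimate below. The others come from the coefficients of
$\xi^1\xi^2$, $\xi^2\bar\xi$, $\xi^1\bar\xi$ and $\xi^1\bar\xi\xi^2\pi_2$. For
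every $X\in\mathbb A$, with a prime denoting $d/ds$,
\begin{gather}
X=X_0+O(\eta),\qquad X_\theta=O(\zeta),\qquad X_-=O(\eta^2),\nonumber\\
X_1+\delta X_0'=O(\eta^2),\qquad X_{12}+\delta X_2'=O(\eta\zeta). \label{ward}
\end{gather}
By Cauchy's formula these estimates may be differentiated in $s$.

\paragraph{The mass matrix.}
Put $Z=z\tilde z$ and $\cM=z\,{\rm diag}(M_n^2)\,z^{-1}$. For $s$ near $M^2$,
and on a circle such that $s+w$ lies in the annulus, Eq.~(\ref{poles}) gives
\[
Z=\oint\frac{dw}{2\pi i}\,G(s+w),\qquad
(s-\cM)Z=-\oint\frac{dw}{2\pi i}\,w\,G(s+w).
\]
Hence $Z$ and $s-\cM$ belong to $\mathbb A$. Rotation invariance gives
$\cM=c_0+\mu$, with
\begin{equation}
\mu=c_1(n_1+n_2)+c_2\,\SY+c_3\theta^1\theta^2+c_4\pi_1\pi_2+c_5n_1n_2 .
\label{mu}
\end{equation}
Applying (\ref{ward}) to $s-\cM$ we find
\begin{equation}
c_1=\delta+O(\eta^2),\quad c_2=O(\eta^2),\quad c_3=O(\zeta),\quad
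c_4=O(\eta),\quad c_5=O(\eta\zeta). \label{cs}
\end{equation}
The eigenvalues of the even and odd blocks then satisfy
\begin{equation}
\tfrac14(M_B^2-M_A^2)^2=\delta^2+O(\eta\zeta),\qquad
M_\pm^2=\bar M^2+O(\eta^2). \label{masses}
\end{equation}

\paragraph{The normalization of the states.}
On the odd sector $z=Z_+^{1/2}P_++Z_-^{1/2}P_-$, where we choose the phases of
the states so that both coefficients are positive. We shall need $Z_-/Z_+$.

Switch off the photon and apply a general supersymmetry transformation to
$\langle\phi\phi^\dagger\rangle=p^{\otimes2j}\varphi(s)$, where
$p=p_\mu\sigma^\mu$. At order $\xi\bar\xi$ the fermionic backgrounds contribute
$O(\eta^2)$, while the constant potential shifts $p$. Thus, up to a constant
factor,
\[
\langle\psi\psi^\dagger\rangle=
\Big(p-\frac\delta2\,\sigma^\mu\frac{\partial}{\partial p^\mu}\Big)
\otimes\langle\phi\phi^\dagger\rangle+O(\eta^2).
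\]
The universal coefficient $-\frac12$ is again fixed by the free case, where
$\varphi=(s-m^2+\delta)^{-1}$ and the fermion pole is not shifted.

In the rest frame $\sigma^\mu\otimes\sigma_\mu=1-\vec\sigma\otimes\vec\sigma$.
Summed over the $2j$ indices of $\phi$, this is $2j-4\,\SY=2(2j+1)P_-$.
Therefore
\[
\langle\psi\psi^\dagger\rangle=s^{j+1/2}\Big[\varphi-\delta\varphi'
-(2j+1)\frac\delta s\,\varphi\,P_-\Big]+O(\eta^2).
\]
The contour integral of the left side is proportional to $Z_+P_++Z_-P_-$, so
$Z_-/Z_+=1-(2j+1)\delta/M^2+O(\eta^2)$. Equivalently,
\begin{equation}
z\big|_{\rm odd}\propto
\exp\Big[\Big(\frac{\delta}{M^2}+O(\eta^2)\Big)\SY\Big]. \label{zodd}
\end{equation}

\section{The multipole moments of a supermultiplet}

The matrix $(s-\cM)G(s)$ is holomorphic near $M^2$ and close to $Z$, so
$\Gamma=G^{-1}$ is holomorphic in a small disc. By (ii) the same is true of the
amputated vertex $V=\Gamma(s')G_1\Gamma(s)$. Both belong to $\mathbb A$. Write
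\begin{equation}
V=2e\,\varepsilon\!\cdot\!p\;\frac{\Gamma(s')-\Gamma(s)}{s'-s}+\hat V .
\label{split}
\end{equation}
The first term is in $\mathbb A$, because $\varepsilon\cdot p$ and $s'-s$ do not
depend on $s$ at fixed spinors. Hence $Z\hat V\in\mathbb A$.

The first term also saturates the Ward--Takahashi identity. So $\hat V$ is
independent of $r$, and therefore regular in $k_\alpha$. The photon helicity
requires each term of its Taylor series to contain two more powers of $\rho$
than of $k$. Separating the powers of $\langle k\rho\rangle=s'-s$ gives the
unique expansion
\begin{equation}
Z\hat V=e\sum_{l\geq1}{\cal N}_l\;T^{(l)}(s',s)\cdot\rho^{\,l+1}k^{\,l-1}.
\label{exp}
\end{equation}
Here $T^{(l)}$ is a tensor operator of rank $l$, with $2l$ symmetrized indices,
and the ${\cal N}_l$ are numerical constants.

Represent each particle by the symmetric undotted spinor obtained by boosting
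its rest frame wave function. The amplitude for $i+\gamma\to f$ is
$\tilde z_fVz_i$ at $s=M_i^2$, $s'=M_f^2$. The difference quotient in
(\ref{split}) gives $\delta_{fi}$ between these residues, so
\begin{equation}
\cA_{fi}=2e\,\varepsilon\!\cdot\!p\;\delta_{fi}
+e\sum_{l\geq1}{\cal N}_l\;\cQ^{(l)}_{fi}\cdot\rho^{\,l+1}k^{\,l-1}.
\label{amp}
\end{equation}
This defines the physical anomalous multipoles $\cQ^{(l)}$, as the couplings
beyond the minimal amplitude of Ref.~\cite{AHH}. They are complex, and each
combines a magnetic and an electric moment.

Fix $l$ and omit it from the notation. Since $\tilde z=z^{-1}Z$, the matrix
$\cT=z\cQ z^{-1}$ is obtained from the Taylor series of $T(s',s)$ by putting
$s'=\cM$ on the left and $s=\cM$ on the right.

We consider the tensor component of weight $+l$. It is the contraction with
$\rho^{2l}$, because $\theta^\alpha\rho_\alpha=\theta^1$ has weight $+\frac12$.
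Setting $k_\alpha=\kappa\rho_\alpha$ in (\ref{exp}) and taking the coefficient
of $\kappa^{l-1}$ shows that
\[
t(s)\equiv T(s,s)\in\mathbb A .
\]
Write $T(s',s)=t\big(\frac{s+s'}2\big)+(s'-s)R(s',s)$, and let $\cR$ be the
on-shell value of $R$. With $t$ and its derivatives taken at $s=c_0$,
\begin{equation}
\cT=t+\tfrac12\{\mu,t'\}+\tfrac18\{\mu,\{\mu,t''\}\}+[\mu,\cR]+O(\eta^3).
\label{onshell}
\end{equation}
At $\eta=0$, Eq.~(\ref{ward}) says that $Z\hat V$ acts on $V_j$ alone, for all
$k$ and $\rho$. Hence $\cR=\cR_0+O(\eta)$ with $\cR_0$ acting on $V_j$ alone.

We now take the supertrace of (\ref{onshell}) term by term, using (\ref{ward})
and (\ref{cs}).

\begin{itemize}
\item The first term gives $t_{12}$.

\item In the second, $c_1$ gives $\delta(t_1'+t_2')+O(\eta^3)$. The coefficient
$c_2$ multiplies only $t'_\pm$ and $t_1'-t_2'$, which are $O(\eta)$. The
remaining contributions are proportional to $c_3t'_\pi$, $c_4t'_\theta$ and
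$c_5t_0'$, and all are $O(\eta\zeta)$.

\item The third term is $\frac12\mu^2t_0''+O(\eta^3)$. Since
$(n_1+n_2)^2=\frac12+2n_1n_2$ and $c_3c_4=O(\eta\zeta)$, it gives
$\delta^2t_0''+O(\eta\zeta)$.

\item The commutator has zero trace on the even sector, where $\mu$ does not act
on $V_j$. On the odd sector it equals $c_2[\SY,\cR_0]+O(\eta^3)$, and
${\bf S}$ is traceless.
\end{itemize}

The sum is
\begin{equation}
\Str\cT=(t_{12}+\delta t_2')+\delta\,(t_1+\delta t_0')'+O(\eta\zeta)
=O(\eta\zeta). \label{str}
\end{equation}
Thus the derivative terms in the Ward identities are cancelled by the splitting
of the mass shells. In the same way, $\cT=t+\mu t_0'+O(\eta^2)$ gives
\begin{equation}
\cT=\cT_0+O(\eta),\qquad\cT_\theta=O(\zeta),\qquad
\cT_-=O(\eta^2),\qquad\cT_1=O(\eta^2). \label{first}
\end{equation}

It remains to return to the physical states. On the even sector $z$ is a
$2\times2$ matrix times the identity of $V_j$, so it drops out of traces. On the
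odd sector define
\begin{equation}
\hat\cQ=e^{\delta\,\SY/M^2}\,\cQ\;e^{-\delta\,\SY/M^2}. \label{hat}
\end{equation}
By (\ref{zodd}), $\hat\cQ$ differs from $\cT$ by
$O(\eta^2)[\SY,\cT_0]+O(\eta^3)$. The trace of this difference over $\up,\dn$ is
$O(\eta^3)$. Equations (\ref{str}) and (\ref{first}) therefore give, for the
weight $l$ component of every multipole,
\begin{align}
\cQ_{AA}+\cQ_{BB}&=\hat\cQ_{\up\up}+\hat\cQ_{\dn\dn}+O(\eta\zeta), \label{Ra}\\
\hat\cQ_{\dn\up}&=O(\eta^2). \label{Rb}
\end{align}
These are the general sum rules. They are equations between operators on $V_j$
of weights $l$ and $l+1$, so they are nontrivial for $l\leq2j$ and $l\leq2j-1$
respectively.

We need one more relation. The trace of $(\cM-\bar M^2)\cT$ over the even sector
is $c_1(\cT_1+\cT_2)$, up to terms $c_3\cT_\pi$ and $c_4\cT_\theta$ of order
$\eta\zeta$. Also $\cT_{\dn\dn}-\cT_{\up\up}=\cT_2-\cT_1$. Using
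$\cT_1=O(\eta^2)$ and evaluating the trace on the mass eigenstates, we get
\begin{equation}
\tfrac12(M_B^2-M_A^2)(\cQ_{BB}-\cQ_{AA})
=\delta\,(\hat\cQ_{\dn\dn}-\hat\cQ_{\up\up})+O(\eta\zeta). \label{Rc}
\end{equation}

\section{The anomalous magnetic moments for arbitrary superspin}

The first term of (\ref{amp}) has $g=2$ for every spin \cite{CHKL}. Indeed, at
first order in $k$ its spin dependence comes only from the relative boost of the
two wave functions. This is linear in ${\bf J}$ with a coefficient independent
of the spin, and for spin $\frac12$ the term is the vertex of the squared Dirac
equation at $f_{\alpha\beta}=0$.

In the rest frame of a particle of mass $M_n$ we have $\rho=M_n\tilde k$. We can
thus choose ${\cal N}_1$ so that the dipole term is
$eM_n^2\,\vec\cQ\cdot{\bf B}$ in that frame, where ${\bf B}$ is the magnetic
field of the wave. By the Wigner--Eckart theorem,
\begin{gather*}
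\vec\cQ_{nn}=\tau_n{\bf J},\\
\vec\cQ_{+-}=(2j+1)\,\tau_{+-}P_+{\bf Y}P_-,\qquad
\vec\cQ_{-+}=(2j+1)\,\tau_{-+}P_-{\bf Y}P_+ .
\end{gather*}
The wave has ${\bf E}=\pm i{\bf B}$, so hermitian electric couplings contribute
only imaginary parts to $\tau_n$ and to $\tau_{+-}+\tau_{-+}$. We have
\begin{equation}
g_n-2=M_n^2\,{\rm Re}\,\tau_n,\qquad
h\equiv M_+^2\,{\rm Re}\,\tau,\qquad
\tau\equiv\tfrac12(\tau_{+-}+\tau_{-+}). \label{defs}
\end{equation}
The second equation is our definition of $h$ for split masses.

For $j=\frac12$ this definition gives exactly $h=\Delta K_{WH}$. To see this,
work in the rest frame of the $W$. The operator $2Y_i$ maps the singlet to the
normalized triplet state of polarization $i$. The magnetic amplitude is then
$e\,h\,\vec\varepsilon\,'\!\cdot{\bf B}$, which is the rest frame form of the
vertex defining $\Delta K_{WH}$.

The conjugation (\ref{hat}) multiplies $\tau_{+-}$ by $e^{\ell}$ and $\tau_{-+}$
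by $e^{-\ell}$, where $\ell=(j+\frac12)\delta/M^2$. Call the results
$\hat\tau+\gamma/2$ and $\hat\tau-\gamma/2$, so that
\begin{equation}
\tau=\hat\tau\cosh\ell-\tfrac12\gamma\sinh\ell . \label{tauhat}
\end{equation}
The Land\'e formulas are $(2j+1)P_+{\bf Y}P_+=2jP_+{\bf J}$ and
$(2j+1)P_-{\bf Y}P_-=(2j+2)P_-{\bf J}$. They allow us to write the dipole
operator on the odd sector as
\begin{equation}
\hat\cQ=(\tau_+-2j\hat\tau)\,{\bf J}+(2j+1)\hat\tau\,{\bf Y}
+\gamma\,[\SY,{\bf Y}]+\nu\,P_-{\bf J}, \label{dec}
\end{equation}
with $\nu=\tau_--\tau_+-2\hat\tau$. For $j=\frac12$ the last term is absent. The
blocks of (\ref{dec}) follow from
\[
[\SY,Y_+]=S_3Y_+-S_+Y_3,\qquad P_-=\frac{j-2\,\SY}{2j+1}.
\]

Only the last term of (\ref{dec}) has a $\dn\up$ block, namely
$-\nu Y_+^2/(2j+1)$. For $j\geq1$, Eq.~(\ref{Rb}) therefore gives
$\nu=O(\eta^2)$. Next, $\hat\cQ_{\up\up}-\hat\cQ_{\dn\dn}=\gamma Y_++O(\eta^2)$.
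So $\gamma=O(\eta)$ by (\ref{first}), and $\hat\tau=\tau+O(\eta^2)$. Together
with (\ref{masses}), the estimate on $\nu$ now proves (\ref{second}).

Put $\epsilon=(M_B^2-M_A^2)/2\bar M^2$. Equations (\ref{Rc}) and (\ref{masses})
become
\[
2\gamma\ell=-(2j+1)\,\epsilon\,(\tau_B-\tau_A)+O(\eta\zeta),\qquad
\ell^2=(j+\tfrac12)^2\epsilon^2+O(\eta\zeta).
\]
Solving (\ref{tauhat}) for $\hat\tau$ then gives
\begin{equation}
4\hat\tau=4\tau\big[1-\tfrac12(j+\tfrac12)^2\epsilon^2\big]
-(2j+1)\,\epsilon\,(\tau_B-\tau_A)+O(\eta\zeta). \label{four}
\end{equation}

Finally, the traces over $\up,\dn$ of the four operators in (\ref{dec}) are
$2{\bf Y}$, $2{\bf Y}$, $0$ and $\frac{2j-1}{2j+1}{\bf Y}$. So (\ref{Ra}) reads
\begin{equation}
(2j+1)(\tau_A+\tau_B)=(2j+3)\tau_++(2j-1)\tau_-+4\hat\tau+O(\eta\zeta).
\label{dip}
\end{equation}
Insert (\ref{four}), and use
\[
1-\epsilon=\frac{M_A^2}{\bar M^2},\qquad
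1+\epsilon=\frac{M_B^2}{\bar M^2},\qquad
\sqrt{1-\epsilon^2}=\frac{M_AM_B}{\bar M^2}.
\]
The real part of the result is (\ref{mainj}), and for $j=\frac12$ it is
(\ref{main}). The imaginary part is the same rule for the CP violating electric
dipole moments.

\section{The anomalous magnetic moments of the W-boson and the charginos at one
loop}

We use the supersymmetric electroweak model of Refs.~\cite{Fa,Cu}, with two
Higgs doublets and a singlet. Hypercharge and $B-L$ are coupled to background
multiplets. We take one generation, with a right-handed neutrino. The two
members of each doublet, called $t$ and $b$, have a common mass $m>m_W/2$,
charges $y\pm\frac12$ and multiplicity $N_c$. The gauge group $SU(2)$ is
completely broken, and assumption (i) holds for the $W$ multiplet. We write
\[
C=\frac{g^2N_c}{16\pi^2},\qquad u=x(1-x),\qquad v=2x-1,\qquad
\Delta=m^2-u\,m_W^2 .
\]

\paragraph{A $D$-term for $B-L$.}
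The left and right sfermions have squared masses $m^2+d$ and $m^2-d$, with
$d=d_0/3$ for quarks and $d=-d_0$ for leptons. The $W$ multiplet is unsplit at
tree level. At one loop, (\ref{main}) is therefore a statement about
\[
\Sigma=a_{\omega_1}+a_{\omega_2}-\Delta K_{WW}-\Delta K_{WH}.
\]
This vanishes at $d_0=0$ by (\ref{FPW}), and only graphs with sfermions depend
on $d_0$.

Let a fermion of unit charge and mass $m_\omega$ have real chiral Yukawa
couplings $c_L,c_R$ to a fermion of mass $m$ and charge $Q_f$, and a scalar of
mass $m_s$ and charge $Q_s$. The standard one loop result \cite{Le} is
\[
a=\int_0^1\!\frac{dx}{16\pi^2}\,(Q_fx^2-Q_su)\,
\frac{(c_L^2+c_R^2)\,m_\omega^2(1-x)+2c_Lc_R\,m_\omega m}
{xm^2+(1-x)m_s^2-u\,m_\omega^2}.
\]
For $\omega_1$ the loop $(\bar b,\tilde t_L)$ has $(c_L,c_R)=(g,-\lambda_b)$,
and the loop $(t,\tilde b_R^*)$ has $(0,-\lambda_b)$. The Yukawa coupling is
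$\lambda_b=gm/m_{\omega_1}$. For $\omega_2$ one reverses the sign of $y$. Hence
\begin{align}
a_{\omega_{1,2}}=C\int_0^1\!dx\;x\bigg[&\Big(\frac v2\mp y\Big)
\frac{m_W^2(1-x)-m^2(1+x)}{\Delta+d(1-x)}\nonumber\\
&+\Big(\frac v2\pm y\Big)\frac{m^2(1-x)}{\Delta-d(1-x)}\bigg]. \label{aw}
\end{align}
At $d=0$ this agrees with Eqs.~(25)--(28) of Ref.~\cite{Cu}. In the appendix of
that paper, and in Ref.~\cite{Kh}, the last numerator is written with the
sfermion mass. That factor comes from $\lambda_b^2$, so it must be the fermion
mass.

Scalar loops cannot produce an $\epsilon$ tensor, so $\Delta K_{WH}$ does not
depend on $d$. The sfermion contribution to $\Delta K_{WW}$ is \cite{Cu}
\begin{equation}
\Delta K_{WW}^{\tilde t\tilde b}=-\frac C2\int_0^1\!dx\,
\frac{uv^2\,m_W^2}{\Delta+d}. \label{kw}
\end{equation}

The coefficient of $d^n$ in $a_{\omega_1}+a_{\omega_2}$ is
$C\int dx\,uv\,p_n/\Delta^{n+1}$, with the polynomials $p_n$ given below. Only
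their parts odd under $x\to1-x$ contribute:
\begin{align*}
p_1&=2m^2-m_W^2(1-x)&&\to\quad\tfrac12v\,m_W^2,\\
p_2&=(1-x)\,[m_W^2(1-x)-2m^2x]&&\to\quad-\tfrac12v\,m_W^2,\\
p_3&=(1-x)^2\,[2m^2-m_W^2(1-x)]&&\to\quad v\,[\tfrac12(1-u)m_W^2-m^2].
\end{align*}
The first two reproduce the expansion of (\ref{kw}). So the orders $d$ and $d^2$
cancel in $\Sigma$ for every $m/m_W$, as (\ref{main}) requires. Each doublet
leaves
\begin{equation}
\Sigma=-C\,d^3\int_0^1\!dx\,
\frac{uv^2\,(m^2+\frac12u\,m_W^2)}{\Delta^4}+O(d^4). \label{cubic}
\end{equation}
The integrand is positive and $\sum N_cd^3=-\frac89d_0^3$. For equal quark and
lepton masses the violation of order $D^3$ is therefore nonzero.

The individual moments change at first order. For each doublet,
\[
a_{\omega_1}-a_{\omega_2}\Big|_{O(d)}
=Cyd\int_0^1\!dx\,\frac{u\,(m_W^2-2m^2)}{\Delta^2},\qquad
\Delta K_{WW}\Big|_{O(d)}=\frac{Cd}2\int_0^1\!dx\,\frac{uv^2m_W^2}{\Delta^2}.
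\]
For example, a degenerate generation with $m\gg m_W$ gives the leading terms
\begin{equation}
a_{\omega_1}-a_{\omega_2}=-\frac{g^2}{72\pi^2}\,\frac{d_0}{m^2},\qquad
\Sigma=\frac{g^2}{540\pi^2}\Big(\frac{d_0}{m^2}\Big)^3 .
\end{equation}

We can now prove uniqueness. Consider the vector
$(a_{\omega_1},a_{\omega_2},\Delta K_{WW},\Delta K_{WH})$. At $d_0=0$ a heavy
generation contributes $h\,(1,1,1,1)$, with $h=-g^2/24\pi^2$. For equal and
large quark and lepton masses, the first order shift is a nonzero multiple of
$(1,-1,0,0)$. For unequal masses it also has a nonzero component along
$(1,1,2,0)$, because the integral in $\Delta K_{WW}|_{O(d)}$ decreases strictly
with $m$.

A model independent linear relation valid to first order must annihilate these
three vectors. At degenerate masses it is therefore a multiple of $\Sigma$.

\paragraph{An $F$-term.}
A coupling of $\Omega^\dagger\Omega$ to the matter kinetic terms gives all
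sfermions a common shift $\tilde m^2\propto|F|^2$. Both denominators in
(\ref{aw}) become $\Delta+\tilde m^2(1-x)$. For a degenerate generation with
$m\gg m_W$, the first order term is
\[
\Sigma=\frac{g^2}{4\pi^2}\,\frac{\tilde m^2}{m^2}\int_0^1\!dx\,uv^2
=\frac{g^2}{120\pi^2}\,\frac{\tilde m^2}{m^2}.
\]
So the order $|F|^2$ in (\ref{main}) cannot be improved either.

\paragraph{A $D$-term for hypercharge.}
This case tests the mass factors in (\ref{main}). The two Higgs expectation
values now differ, and
\[
m_{\omega_1}=\sqrt2\,m_W\cos\beta,\qquad m_{\omega_2}=\sqrt2\,m_W\sin\beta,
\qquad\cos2\beta=O(D).
\]
The rule becomes
\begin{equation}
a_{\omega_1}+a_{\omega_2}=\Delta K_{WW}+\sin2\beta\;\Delta K_{WH}+O(D^3).
\label{beta}
\end{equation}
For $m\gg m_W$ the sfermion splittings are negligible. Since
$\lambda_bm_{\omega_1}=\lambda_tm_{\omega_2}=gm$, the contributions of the
generation to $a_{\omega_i}$ and $\Delta K_{WW}$ remain equal to $h$.

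The two chiral couplings of $H$ to $\bar tb$ are multiplied by $\cot\beta$ and
$\tan\beta$. Inserting these factors in Eq.~(29) of Ref.~\cite{Cu}, and adding
the graph with the photon on the $t$ line, gives
\[
\Delta K_{WH}=\sum C\Big[q_t\Big(\frac{\tan\beta}6-\frac{\cot\beta}3\Big)
-q_b\Big(\frac{\cot\beta}6-\frac{\tan\beta}3\Big)\Big]=\frac h{\sin2\beta},
\]
where we used $\sum N_cy=0$. Thus (\ref{beta}) is satisfied. Without the mass
factors it would fail at order $D^2$.

\section{Concluding remarks}

Weak spontaneous breaking leaves one linear combination of the rules (\ref{FPW})
intact, namely (\ref{main}). It is a supertrace, and it becomes visible only
when the transition moment is included. The reason is that a photon of definite
helicity preserves three supercharges. Applying all three costs three powers of
$D$ or two of $F$, apart from a shift of momentum which is absorbed by the mass
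splitting.

The result also bears on the supergravity problem raised in Ref.~\cite{Kh}. In
the flat limit with a neutral hidden sector, the soft terms come from chiral
backgrounds with $F\propto m_{3/2}$. Under our assumptions,
Eqs.~(\ref{main})--(\ref{second}) then hold up to $O(m_{3/2}^2)$. Gaugino
masses, $A$-terms and $B$-terms do not violate them at first order.

Our derivation is an expansion in the breaking, and it needs a mass gap. It does
not cover graphs with internal photons, photinos or goldstinos. Nor does it
cover the cases evaluated in Ref.~\cite{Kh}, where the fermions are massless and
the splittings are comparable to $m_W$ or larger. We have proved uniqueness and
sharpness only for the magnetic moments of the vector multiplet, and we have not
shown that a term of order $|D||F|$ actually occurs. The extension to massless
internal lines, where terms nonanalytic in $D$ can appear, remains open.

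\end{document}
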